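\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
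\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Oscillating Dirichlet data in Lipschitz domains]{Homogenization of oscillating Dirichlet data in Lipschitz domains: an exact criterion and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition on the boundary for the homogenization of periodic elliptic systems with oscillating Dirichlet data. It is strictly weaker than the irrational direction dense condition (IDDC), even for $C^\infty$-domains. The coefficients are only bounded and measurable. The result covers scalar equations and symmetric systems in all Lipschitz domains, and arbitrary systems in $C^1$-domains. It does not extend to arbitrary systems in Lipschitz domains: in every dimension $n\geq2$ we find a constant coefficient system and a Lipschitz domain satisfying IDDC for which the solutions are not even locally bounded as $\e\to0$.
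\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:intro}

We study the limit as $\e\to0$ of the solutions of
\begin{equation}\tag{$L_\e$}\label{eq:Le}
\begin{cases}
-\nabla\cdot\left(A\left(\frac x\e\right)\nabla u_\e\right)=0&\text{in }\Omega,\\
u_\e(x)=g\left(x,\frac x\e\right)&\text{on }\Gamma,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ ($n\ge2$) is a bounded Lipschitz domain with boundary $\Gamma$ and inward unit normal $\nu$, the unknown takes values in $\R^m$, and $A$ and $g(x,\cdot)$ are periodic. Kim, Lee and Shahgholian \cite{KLS} proved that \eqref{eq:Le} homogenizes when $A\in C^{1+[n/2]}$, $\Gamma\in C^{1,\gamma}$, and $\nu$ is irrational almost everywhere. The last hypothesis is called IDDC. Our purpose is to remove the smoothness assumptions and to replace IDDC by the exact condition.

As in \cite{KLS}, the geometry enters through the averaging property
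\begin{equation}\label{eq:osc}
\lim_{\e\to0}\int_\Gamma g\left(z,\frac z\e\right)d\sigma_z=\int_\Gamma\int_{\T^n}g(z,y)\,dy\,d\sigma_z .
\end{equation}
Under IDDC, this was proved for $C^1$-surfaces in \cite{KLS} and for Lipschitz surfaces by Geng and Zhuge \cite{GZ}. For $k\in\Z^n\setminus\{0\}$, put
\begin{equation}\label{eq:muk}
\Gamma_k:=\{z\in\Gamma:\nu(z)\in\R k\},\qquad \widehat\mu_k(t):=\int_{\Gamma_k}e^{2\pi i t\,k\cdot z}\,d\sigma_z .
\end{equation}
IDDC says that every $\Gamma_k$ is a null set. We say that $\Gamma$ satisfies the \emph{resonance decay condition} (RDC) if $\widehat\mu_k(t)\to0$ as $t\to\infty$ for every $k\neq0$. In other words, the distribution of the height $k\cdot z$ on $\Gamma_k$ is a Rajchman measure.

\begin{theorem}\label{theorem:osc}
Let $\Gamma$ be a compact Lipschitz hypersurface in $\R^n$.
\begin{enumerate}[(i)]
\item \eqref{eq:osc} holds for all $g\in L^1(\Gamma;C(\T^n))$ if and only if $\Gamma$ satisfies RDC.
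\item The limit on the left of \eqref{eq:osc} exists for all such $g$ if and only if $\lim_{t\to\infty}\widehat\mu_k(t)$ exists for every $k\ne0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For convex or polyhedral domains $\widehat\mu_k$ is a finite exponential sum, so RDC is equivalent to IDDC. In general IDDC is not necessary: Example \ref{example:smooth} is a $C^\infty$-domain that satisfies RDC but not IDDC.
\end{remark}

We turn to \eqref{eq:Le}. The expected limit solves
\begin{equation}\tag{$\ov L$}\label{eq:Lov}
\begin{cases}
-\nabla\cdot(\ov A\nabla\ov u)=0&\text{in }\Omega,\\
\ov u(z)=\ov g(z):=M_{\nu(z)}[g(z,\cdot)]&\text{on }\Gamma,
\end{cases}
\end{equation}
where $\ov A$ is the effective coefficient and $M_\nu$ is a linear functional determined by a half-space problem; see \eqref{eq:K} and \eqref{eq:M}.

For smooth $A$, convergence with a rate is known in polygonal domains with Diophantine normals \cite{GM1}, in uniformly convex domains \cite{GM2}, \cite{AKMP}, \cite{SZ1}, and in domains of finite type \cite{Z}. The effective data are studied in \cite{P}, \cite{SZ2}, \cite{FZ} and \cite{Mo}. In Lipschitz domains satisfying IDDC, the Laplace equation is treated in \cite{GZ}. For measurable $A$ in Lipschitz domains, bounds uniform in $\e$ are proved in \cite{Sh1} and \cite{SZ3}. As far as we know, \cite{KLS} is the most general convergence result for \eqref{eq:Le} with oscillating coefficients in domains without curvature assumptions.

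The proof in \cite{KLS} rests on a pointwise expansion of the Poisson kernel. For measurable coefficients such a kernel need not exist. Moreover, on a Lipschitz or $C^1$ boundary the deviations from the tangent plane need not be summable over dyadic scales. We use instead the $O(\e^{1/2})$ energy estimate for the adjoint problem, in the form developed by Shen \cite{Sh1}. A maximal inequality turns it into a bound at all scales around most boundary points. This bound is strong enough for a Liouville theorem to identify the blow-up limit there. Below, $\cP f$ denotes the solution of the effective system with data $f\in L^2(\Gamma)$.

\begin{theorem}\label{theorem:main}
Let $A\in L^\infty(\T^n)$ satisfy \eqref{eq:ellip}, and let $\Omega$ be a bounded Lipschitz domain. Assume that
\begin{equation}\label{eq:alt}
m=1,\qquad\text{or}\qquad \ov A=\ov A^{\,*}\ \text{(for instance $A=A^*$)},\qquad\text{or}\qquad\Gamma\in C^1 .
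\end{equation}
Consider \eqref{eq:Le} with Lipschitz data $g:\Gamma\times\T^n\to\R^m$.
\begin{enumerate}[(i)]
\item With $G$ defined by \eqref{eq:G}, and with no further condition on $\Gamma$,
\[
\lim_{\e\to0}\norm{u_\e-\cP\left[G\left(\cdot,\tfrac\cdot\e\right)\right]}_{L^2(\Omega)}=0 .
\]
\item $u_\e$ converges in $L^2(\Omega)$ to the solution of \eqref{eq:Lov} for every $g$ if and only if $\Gamma$ satisfies RDC.
\item $u_\e$ has a limit in $L^2(\Omega)$ for every $g$ if and only if $\lim_{t\to\infty}\widehat\mu_k(t)$ exists for every $k\neq0$.
\end{enumerate}
\end{theorem}

The criteria do not depend on $A$. The class of data can be enlarged, and case (c) below contains the homogenization theorem of \cite{KLS}.

\begin{corollary}\label{corollary:data}
In the setting of Theorem \ref{theorem:main}, let $\Gamma$ satisfy RDC. Then $u_\e\to\ov u$ in $L^2(\Omega)$ in each of the following cases:
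\begin{enumerate}[(a)]
\item $g\in C^\alpha(\Gamma\times\T^n)$ with $\alpha>\frac12$;
\item $m=1$ and $g\in C(\Gamma\times\T^n)$;
\item $A$ is H\"older continuous, $\Gamma\in C^{1,\gamma}$ with $\gamma>0$, and $g\in L^2(\Gamma;C(\T^n))$.
\end{enumerate}
In cases (b) and (c) the convergence is also locally uniform.
\end{corollary}

It is natural to ask whether \eqref{eq:alt} can be dropped. It cannot, even for constant coefficients.

\begin{theorem}\label{theorem:counter}
For every $n\ge2$ there are a constant $A$ satisfying \eqref{eq:ellip} with $m=2$, a bounded Lipschitz domain $\Omega$ satisfying IDDC, a function $g\in C^\infty(\R^n\times\T^n;\R^2)$ and a compact set $E\subset\Omega$ such that
\[
\limsup_{\e\to0}\norm{u_\e}_{L^1(E)}=\infty .
\]
For $n=2$ one may take, with $u=u^1+iu^2$ and any $\kappa\geq1000$,
\[
\Delta u+i\kappa\,\p_1\p_2u=0,\qquad g(y)=e^{2\pi i(y_2-y_1)}+e^{2\pi i(y_2+y_1)} .
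\]
\end{theorem}

\begin{remark}
Verchota and Vogel \cite{VV} showed that the $L^2$ Dirichlet problem can fail for nonsymmetric systems in Lipschitz domains. Since our data are uniformly bounded, Theorem \ref{theorem:counter} gives one system and one domain for which the $L^p$ Dirichlet estimate for weak solutions fails for all $p\le\infty$ at once. In particular the weak maximum principle fails.
\end{remark}

\begin{remark}
Hypothesis \eqref{eq:alt} is used only to know that $(\ov A,\Omega)$ is admissible in the sense of Definition \ref{definition:adm}, and our proofs apply to every admissible pair. We obtain no rate of convergence.
\end{remark}

Section \ref{section:notation} fixes notation and states the constant coefficient results that we use. Theorem \ref{theorem:osc} is proved in Section \ref{section:osc}, and Theorem \ref{theorem:main} and its corollary in Section \ref{section:hom}. Section \ref{section:counter} contains the two counterexamples.

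\section{Notation and Terminology}\label{section:notation}

We write $e_k(y)=e^{2\pi ik\cdot y}$, $H_\nu=\{y:y\cdot\nu>0\}$, $d(x)=\dist(x,\R^n\setminus\Omega)$ and $\Omega_t=\{x\in\Omega:d(x)<t\}$. Always $0<\e\le1$. Functions in $H^1_0$ are extended by zero. Complex data are handled by separating real and imaginary parts.

The coefficient $A=(A^{\alpha\beta}_{ij})$ is real and measurable on $\T^n$, and for some $\lambda>0$,
\begin{equation}\label{eq:ellip}
|A(y)|\le\lambda^{-1},\qquad A_{ij}^{\alpha\beta}(y)\,\Xi_i^\alpha\,\Xi_j^\beta\ge\lambda|\Xi|^2\quad(\Xi\in\R^{n\times m}).
\end{equation}
We put $A\nabla u\cdot\nabla v=A^{\alpha\beta}_{ij}\p_ju^\beta\p_iv^\alpha$, $(A^*)^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}$ and $(\nu\otimes\xi)_i^\alpha=\nu_i\xi^\alpha$.

Let $\chi^*\in H^1(\T^n)$ be the mean zero corrector of $A^*$, and let $X=I+\nabla\chi^*$. Thus $\nabla\cdot(A^*X\Xi)=0$ for constant $\Xi$, and $\ov A^{\,*}=\int_{\T^n}A^*X$. There is a flux corrector $S\in H^1(\T^n)$ with
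\begin{equation}\label{eq:S}
(A^*X-\ov A^{\,*})_{ij}=\p_lS_{lij},\qquad S_{lij}=-S_{ilj};
\end{equation}
see \cite{Sh2} for these standard facts. The $m\times m$ matrix $\ov B(\nu)=\ov A_{ij}\nu_i\nu_j$ is invertible, uniformly in $\nu\in\Ss^{n-1}$.

Let $Nu(z)=\sup\{|u(x)|:|x-z|<a\,d(x)\}$ be the nontangential maximal function, with $a$ large and fixed.

\begin{definition}\label{definition:adm}
The pair $(\ov A,\Omega)$ is \emph{admissible} if the following holds for the effective system and for its adjoint. Every weak solution $u\in H^1(\Omega)$ with trace $f\in H^1(\Gamma)$ satisfies
\[
\norm{Nu}_{L^2(\Gamma)}\le C\norm f_{L^2(\Gamma)},\qquad\norm{N(\nabla u)}_{L^2(\Gamma)}\le C\norm f_{H^1(\Gamma)} .
\]
Moreover, at almost every point of $\Gamma$, $u$ has nontangential limit $f$, and $\nabla u$ has a nontangential limit with tangential part $\nabla_{\tan}f$, for every aperture.
\end{definition}

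This is the solvability of the $L^2$ Dirichlet and regularity problems, and it is known in each case of \eqref{eq:alt}. For $m=1$ the effective operator is the Laplacian after a linear change of variables; see \cite{V}. For symmetric systems see \cite{DKV}, \cite{Fa}, \cite{Ga} and \cite[Chapter 8]{Sh2}. For general strongly elliptic systems in $C^1$-domains see \cite[Section 4]{HMT}.

For an admissible pair, the solution operator of the effective system extends to a bounded operator $\cP:L^2(\Gamma)\to L^2(\Omega)$. The function $\cP f$ has nontangential limit $f$ almost everywhere, so $\cP$ is injective. The solution of \eqref{eq:Lov} is $\cP\ov g$.

\section{Oscillatory Surface Integrals}\label{section:osc}

\subsection{A Single Frequency}

Part (ii) of the next lemma contains a classical property of Rajchman measures; see \cite{L}.

\begin{lemma}\label{lemma:freq}
Let $k\in\Z^n\setminus\{0\}$ and $\psi\in L^1(\Gamma)$.
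\begin{enumerate}[(i)]
\item $\int_{\Gamma\setminus\Gamma_k}\psi(z)e_k(z/\e)\,d\sigma\to0$ as $\e\to0$.
\item If $\widehat\mu_k(t)$ has a limit as $t\to\infty$, then this limit is $\sigma(\Gamma_k\cap k^\perp)$, and
\[
\int_{\Gamma_k}\psi(z)e_k(z/\e)\,d\sigma\to\int_{\Gamma_k\cap k^\perp}\psi\,d\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The tangential gradient of $z\mapsto k\cdot z$ is nonzero almost everywhere on $\Gamma\setminus\Gamma_k$. By the coarea formula, the image of $\psi\sigma|_{\Gamma\setminus\Gamma_k}$ under this map is absolutely continuous. Hence (i) is the Riemann--Lebesgue lemma.

By dominated convergence, $T^{-1}\int_0^T\widehat\mu_k(t)\,dt\to\sigma(\Gamma_k\cap k^\perp)$, which identifies the limit in (ii). Let $\mu$ be the image of $\sigma|_{\Gamma_k\setminus k^\perp}$. Then $\int e^{2\pi its}d\mu(s)\to0$. The image of $\psi\sigma|_{\Gamma_k\setminus k^\perp}$ is $h\mu$ with $h\in L^1(\mu)$. Now $\int e^{2\pi its}h\,d\mu\to0$ whenever $h$ is a finite sum of exponentials $ce^{2\pi it_0s}$, and such sums are dense in $L^1(\mu)$.
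\end{proof}

\subsection{Averaging Behavior under RDC}

\begin{proof}[Proof of Theorem \ref{theorem:osc}]
Both sides of \eqref{eq:osc} are controlled by the norm of $L^1(\Gamma;C(\T^n))$. By Fej\'er's theorem, finite sums $\sum\psi_k(z)e_k(y)$ are dense in that space. So sufficiency in (i) and (ii) follows from Lemma \ref{lemma:freq}. For necessity take $g=e_k(y)$. By Lemma \ref{lemma:freq}(i), its surface integral is $\widehat\mu_k(1/\e)+o(1)$.
\end{proof}

We record one more consequence. For $b\in C(\T^n)$, let $\Pi_kb$ be the average of the translates of $b$ over the subtorus $k^\perp/(k^\perp\cap\Z^n)$. It retains exactly the Fourier modes parallel to $k$. Lemma \ref{lemma:freq}(i) and uniform approximation give
\begin{equation}\label{eq:Pi}
\int_{\Gamma'}(b-\Pi_kb)\left(\frac z\e\right)d\sigma_z\to0\quad\text{for every measurable }\Gamma'\subset\Gamma_k .
\end{equation}

\section{Application to Homogenization of Oscillatory Boundary Data}\label{section:hom}

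In this section $A$ satisfies \eqref{eq:ellip} and $(\ov A,\Omega)$ is admissible.

\subsection{Half-Space Solutions and the Effective Data}

Let $\nu\in\Ss^{n-1}$ and $\theta\in\T^n$. We call $W\in H^1(B_R;\R^m)$ a \emph{$(\nu,\theta)$-solution in $B_R$} if $W=0$ almost everywhere outside $H_\nu$ and
\[
\nabla\cdot(A^*(\theta+y)\nabla W)=0\quad\text{in }B_R\cap H_\nu .
\]
The first lemma is an instance of the compactness method of Avellaneda and Lin \cite{AL}.

\begin{lemma}\label{lemma:decay}
There is $C$, independent of $(\nu,\theta)$, such that every $(\nu,\theta)$-solution in $B_R$ satisfies
\[
\int_{B_r}|\nabla W|^2\le C\left(\frac rR\right)^{n-\frac12}\int_{B_R}|\nabla W|^2\qquad(1\le r\le R).
\]
\end{lemma}

\begin{proof}
By iteration, it suffices to find $\vartheta\in(0,\frac14)$ and $R_0$ such that the inequality holds with $C=1$ when $r=\vartheta R$ and $R\ge R_0$. Suppose that for a given $\vartheta$ it fails along $R_j\to\infty$. Rescale to $B_1$ and normalize so that $\norm{\nabla W_j}_{L^2(B_1)}=1$. Along a subsequence, $\nu_j\to\nu$, and $W_j\to W$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. The limit vanishes outside $H_\nu$. By interior homogenization, it solves $\nabla\cdot(\ov A^{\,*}\nabla W)=0$ in $B_1\cap H_\nu$. Hence $|W(x)|\le C|x|$ in $B_{1/2}$. Caccioppoli's inequality gives
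\[
\vartheta^{n-\frac12}\le\limsup_j\int_{B_\vartheta}|\nabla W_j|^2\le C\vartheta^{-2}\int_{B_{2\vartheta}}|W|^2\le C\vartheta^n ,
\]
which is false for small $\vartheta$.
\end{proof}

A dyadic construction related to the following one was used by Fischer and Raithel \cite{FR}.

\begin{lemma}\label{lemma:Phi}
For each $(\nu,\theta)$ and $\xi\in\R^m$ there is a unique $\Phi=\Phi^\xi_{\nu,\theta}$ which is a $(\nu,\theta)$-solution in every $B_R$ and satisfies
\begin{equation}\label{eq:growth}
\sup_{R\ge1}R^{1-n}\int_{B_R}\left|\nabla\Phi-\one_{H_\nu}X(\theta+y)(\nu\otimes\xi)\right|^2dy<\infty .
\end{equation}
The supremum is at most $C|\xi|^2$. Moreover, $\Phi$ is linear in $\xi$, and continuous in $(\nu,\theta)$ for weak convergence in $H^1_{loc}(\R^n)$.
\end{lemma}

\begin{proof}
The difference $W$ of two such functions has $\int_{B_R}|\nabla W|^2=O(R^{n-1})$. Letting $R\to\infty$ in Lemma \ref{lemma:decay} gives $W=0$. This proves uniqueness, and hence linearity.

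For existence let $|\xi|=1$, and put
\begin{gather*}
Q=(y\cdot\nu)\xi+\chi^*(\theta+y)(\nu\otimes\xi),\qquad\eta=\min\{(y\cdot\nu)_+,1\},\\
f=\one_{H_\nu}A^*(\theta+y)\nabla((1-\eta)Q).
\end{gather*}
The function $Q$ solves the system in $\R^n$. The field $f$ vanishes outside the slab $0\le y\cdot\nu\le1$, so $\int_{B_R}|f|^2\le CR^{n-1}$ for $R\geq1$. Let $W_j$ be the finite energy solution of
\[
\nabla\cdot(A^*(\theta+y)\nabla W_j)=\nabla\cdot(\one_{B_{2^j}}f)\ \text{ in }H_\nu,\qquad W_j=0\ \text{ outside }H_\nu .
\]
Then $\norm{\nabla W_j}_{L^2}^2\le C2^{j(n-1)}$, and $W_{j+1}-W_j$ is a $(\nu,\theta)$-solution in $B_{2^j}$. By Lemma \ref{lemma:decay},
\[
\int_{B_{2^i}}|\nabla(W_{j+1}-W_j)|^2\le C\,2^{i(n-1)}2^{-(j-i)/2}\qquad(0\le i\le j).
\]
Therefore $W_j\to W$ in $H^1_{loc}$, with $\int_{B_R}|\nabla W|^2\le CR^{n-1}$ for $R\ge1$. We take $\Phi=\eta Q+W$.

Finally, let $(\nu_j,\theta_j)\to(\nu,\theta)$. The translates of $A$ and $X$ converge in $L^2_{loc}$. So every weak limit of $\Phi^\xi_{\nu_j,\theta_j}$ is a $(\nu,\theta)$-solution satisfying \eqref{eq:growth}, and continuity follows from uniqueness.
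\end{proof}

Fix a radial $\phi\in C_c^\infty(B_1)$ whose integral over hyperplanes through the origin is $1$. For Lipschitz $h:\T^n\to\R^m$, define $K_\nu h(\theta)\in\R^m$ by requiring, for all $\xi\in\R^m$,
\begin{equation}\label{eq:K}
\ov B(\nu)K_\nu h(\theta)\cdot\xi=-\int_{H_\nu}A(\theta+y)\nabla\big[\phi(y)h(\theta+y)\big]\cdot\nabla\Phi^\xi_{\nu,\theta}(y)\,dy .
\end{equation}
By Lemma \ref{lemma:Phi}, $K_\nu h(\theta)$ is continuous in $(\nu,\theta)$. Since $\Phi$ solves the adjoint system, the integral depends only on the trace of $\phi\,h(\theta+\cdot)$ on $\nu^\perp$, and is controlled by the $H^{1/2}$-norm of that trace. In particular,
\begin{equation}\label{eq:Kbound}
|K_\nu h(\theta)|\le C_\alpha\norm h_{C^\alpha(\T^n)}\qquad(\alpha>\tfrac12).
\end{equation}
We set
\begin{align}
M_\nu h&:=\int_{\T^n}K_\nu h(\theta)\,d\theta,\label{eq:M}\\
G(z,\theta)&:=K_{\nu(z)}[g(z,\cdot)](\theta).\label{eq:G}
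\end{align}
For Lipschitz $g$, the function $G$ is bounded, measurable in $z$ and continuous in $\theta$, and $\ov g(z)=\int_{\T^n}G(z,\theta)\,d\theta$. Formulas \eqref{eq:K} and \eqref{eq:M} are a weak form of those found for smooth coefficients in \cite{P} and \cite{AKMP}.

\subsection{The Adjoint Problem}

Let $p=\frac{2n}{n+1}$, and let $q=\frac{2n}{n-1}$ be its conjugate exponent. Given $F\in C_c^\infty(\Omega;\R^m)$, let $v_\e,v_0\in H_0^1(\Omega)$ solve
\[
-\nabla\cdot(A^*(x/\e)\nabla v_\e)=F=-\nabla\cdot(\ov A^{\,*}\nabla v_0).
\]
If $u\in H^1(\Omega)$ solves the system in \eqref{eq:Le} and $u-w\in H^1_0(\Omega)$, then
\begin{equation}\label{eq:dual}
\int_\Omega u\cdot F=\int_\Omega w\cdot F-\int_\Omega A(x/\e)\nabla w\cdot\nabla v_\e .
\end{equation}
Let $\rho\in C_c^\infty(B_1)$ be a standard mollifier, $\rho_\e=\e^{-n}\rho(\cdot/\e)$, and
\[
T_\e=\one_{\{d>2\e\}}\nabla v_0,\qquad Y_\e=\rho_\e*T_\e,\qquad Z_\e=\nabla v_\e-X(x/\e)Y_\e .
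\]
The next lemma is essentially due to Shen \cite[Section 2]{Sh1}. We give the proof under our hypotheses.

\begin{lemma}\label{lemma:energy}
We have
\[
\norm{\nabla v_\e}_{L^2(\Omega_\e)}\le\norm{Z_\e}_{L^2(\R^n)}\le C\e^{1/2}\norm F_{L^p}.
\]
Moreover, there is $\xi\in L^2(\Gamma;\R^m)$ such that $\nabla v_0$ has nontangential limit $\nu(z)\otimes\xi(z)$ at almost every $z\in\Gamma$.
\end{lemma}

\begin{proof}
The first inequality holds because $Y_\e=0$ in $\Omega_\e$. Normalize $\norm F_{L^p}=1$.

\noindent{\it Step 1: Estimates for $v_0$.} We claim that
\begin{equation}\label{eq:v0}
\norm{\nabla v_0}_{L^2(\Omega_t)}\le Ct^{1/2},\qquad\norm{\nabla v_0(\cdot+h)-\nabla v_0}_{L^2(\{d>2|h|\})}\le C|h|^{1/2}.
\end{equation}
Write $v_0=v'+v''$, where $v'$ is the convolution of $F$ with the fundamental solution. By the Calder\'on--Zygmund estimate, $v'$ is bounded in $W^{2,p}$ on a ball containing $\ov\Omega$. The space $W^{1,p}$ embeds in $H^{1/2}$, and has traces in $L^2$ on Lipschitz graphs. This gives \eqref{eq:v0} for $v'$, and also $\norm{v'}_{H^1(\Gamma)}\le C$.

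By admissibility, $\norm{N(\nabla v'')}_{L^2(\Gamma)}\le C$, so $\int_{\Omega_t}|\nabla v''|^2\le Ct$. Interior estimates on dyadic layers then give $\int_{\{d>t\}}|\nabla^2v''|^2\le C/t$. This proves \eqref{eq:v0}. The statement about $\xi$ also follows from admissibility, since $v'$ is smooth and $v_0=0$ on $\Gamma$.

\noindent{\it Step 2: Estimates for $Y_\e$.} By \eqref{eq:v0}, both $T_\e-\nabla v_0$ and $T_\e(\cdot+h)-T_\e$ with $|h|\le3\sqrt n\,\e$ are $O(\e^{1/2})$ in $L^2(\R^n)$. On each cube $Q$ of the grid $\e\Z^n$,
\[
\e^2\sup_Q|\nabla Y_\e|^2\le C\fint_{3Q}\fint_{3Q}|T_\e(x)-T_\e(x')|^2\,dx\,dx' .
\]
Summing over $Q$, we obtain for every $b\in L^2(\T^n)$
\begin{equation}\label{eq:Y}
\norm{Y_\e-\nabla v_0}_{L^2}\le C\e^{1/2},\qquad\e\norm{b(x/\e)\nabla Y_\e}_{L^2}\le C\e^{1/2}\norm b_{L^2(\T^n)} .
\end{equation}

\noindent{\it Step 3: The energy estimate.} For $\vp\in H_0^1(\Omega)$, the equations and \eqref{eq:S} give
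\[
\int A^*(x/\e)Z_\e\cdot\nabla\vp=\int\ov A^{\,*}(\nabla v_0-Y_\e)\cdot\nabla\vp+\e\int S_{lij}(x/\e)\,\p_lY_{\e,j}\cdot\p_i\vp .
\]
By \eqref{eq:Y}, this is at most $C\e^{1/2}\norm{\nabla\vp}_{L^2}$ in absolute value. Choose $\vp=v_\e-v_0-\e\chi^*(x/\e)Y_\e$. By \eqref{eq:Y} again, $\norm{\nabla\vp-Z_\e}_{L^2}\le C\e^{1/2}$. Ellipticity completes the proof.
\end{proof}

\begin{lemma}\label{lemma:uniform}
If $u\in H^1(\Omega)$ solves the system in \eqref{eq:Le} and has trace $f$, then
\[
\norm u_{L^q(\Omega)}\le C\left(\norm f_{L^2(\Gamma)}+\e^{1/2}\norm f_{H^{1/2}(\Gamma)}\right).
\]
In particular, $\norm{u_\e}_{L^q(\Omega)}\le C_\alpha\norm g_{C^\alpha}$ for $\alpha>\frac12$, and $\norm{\cP f}_{L^q(\Omega)}\le C\norm f_{L^2(\Gamma)}$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the quantity in parentheses. Extend $f$ to $\tilde f$ with $\|\tilde f\|_{H^1(\Omega)}\le C\norm f_{H^{1/2}}$. Then
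\[
\|\tilde f\|_{L^2(\Omega_\e)}\le C\e^{1/2}\norm f_{L^2(\Gamma)}+C\e\|\tilde f\|_{H^1(\Omega)}\le C\e^{1/2}\mathcal N .
\]
Hence $w=(1-d/\e)_+\tilde f$ satisfies $\norm w_{L^2}\le C\e^{1/2}\mathcal N$ and $\norm w_{H^1}\le C\e^{-1/2}\mathcal N$. By interpolation, $\norm w_{L^q}\le C\mathcal N$. Now \eqref{eq:dual} and Lemma \ref{lemma:energy} give $|\int u\cdot F|\le C\mathcal N\norm F_{L^p}$, which is the estimate.

For $f(z)=g(z,z/\e)$ we have $|f(z)-f(z')|\le C\norm g_{C^\alpha}\min\{1,|z-z'|/\e\}^\alpha$. This yields $\norm f_{H^{1/2}}\le C_\alpha\e^{-1/2}\norm g_{C^\alpha}$. The last assertion follows by taking $A=\ov A$ and letting $\e\to0$.
\end{proof}

\subsection{Oscillatory Elliptic Systems}

Fix a Lipschitz function $g$, and fix $F$ as above. For $z\in\Gamma$, define
\[
I_\e(z):=-\int_{B_1}A\left(\tfrac z\e+y\right)\nabla_y\left[\phi(y)g\left(z,\tfrac z\e+y\right)\right]\cdot(\nabla v_\e)(z+\e y)\,dy .
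\]
The following lemma takes the place of the expansion of the Poisson kernel.

\begin{lemma}\label{lemma:blowup}
As $\e\to0$,
\[
r_\e(z):=I_\e(z)-\ov B(\nu(z))\,G\left(z,\tfrac z\e\right)\cdot\xi(z)\to0\quad\text{in }L^1(\Gamma).
\]
\end{lemma}

\begin{proof}
\noindent{\it Step 1: Selection of good points.} By Fubini's theorem and Lemma \ref{lemma:energy},
\[
\int_\Gamma|I_\e|^2\,d\sigma\le C\e^{-1}\int_{\Omega_\e}|\nabla v_\e|^2\le C .
\]
So $r_\e$ is bounded in $L^2(\Gamma)$, and it suffices to prove convergence in measure. Put
\[
m_\e(z):=\sup_{r>0}\frac1{\e\,r^{n-1}}\int_{B_r(z)}|Z_\e|^2 .
\]
The measure $\e^{-1}|Z_\e|^2dx$ has bounded mass, and $\sigma(\Gamma\cap B_r(z))\le Cr^{n-1}$. Vitali's covering lemma therefore gives $\sigma(\{m_\e>s\})\le C/s$, uniformly in $\e$. It remains to show that $\one_{\{m_\e\le s\}}r_\e\to0$ almost everywhere, for each fixed $s$.

\noindent{\it Step 2: Blow-up.} Fix a point $z$ at which $\Gamma$ is differentiable and $\nabla v_0$ has nontangential limit $\nu\otimes\xi$, where $\nu=\nu(z)$ and $\xi=\xi(z)$. Let $\e_j\to0$ with $m_{\e_j}(z)\le s$. We must show that $r_{\e_j}(z)\to0$, and we may pass to subsequences. Assume then that $\theta_j:=z/\e_j\to\theta$ in $\T^n$.

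The functions $V_j(y)=\e_j^{-1}v_{\e_j}(z+\e_jy)$ satisfy
\begin{equation}\label{eq:Vj}
\int_{B_R}\left|\nabla V_j-X(\theta_j+y)Y_{\e_j}(z+\e_jy)\right|^2dy\le sR^{n-1}\qquad(R>0).
\end{equation}
By differentiability, $\e^{-1}d(z+\e y)\to(y\cdot\nu)_+$ locally uniformly. For fixed $R$, the points $x$ with $d(x)>2\e$ and $|x-z|\le R\e$ approach $z$ nontangentially. Consequently
\[
Y_{\e_j}(z+\e_jy)\to(\rho*\one_{\{y\cdot\nu>2\}})(y)\;\nu\otimes\xi\quad\text{locally uniformly in }\R^n .
\]
Thus $\nabla V_j$ is bounded in $L^2_{loc}$. For large $j$, $V_j$ vanishes on any given compact subset of $\{y\cdot\nu<0\}$. So a subsequence converges weakly in $H^1_{loc}(\R^n)$ to some $V$ which vanishes outside $H_\nu$.

\noindent{\it Step 3: Identification of the limit.} The translates $A(\theta_j+\cdot)$ and $X(\theta_j+\cdot)$ converge in $L^2_{loc}$, and $F=0$ near $\Gamma$. Hence $V$ is a $(\nu,\theta)$-solution in every ball. We can also pass to the limit in \eqref{eq:Vj}. The function $\rho*\one_{\{y\cdot\nu>2\}}$ differs from $\one_{H_\nu}$ only in the slab $0\le y\cdot\nu\le3$, so $V$ satisfies \eqref{eq:growth}. By Lemma \ref{lemma:Phi}, $V=\Phi^\xi_{\nu,\theta}$.

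The factor multiplying $\nabla V_j$ in $I_{\e_j}(z)$ converges strongly in $L^2(B_1)$. By \eqref{eq:K}, it follows that $I_{\e_j}(z)\to\ov B(\nu)G(z,\theta)\cdot\xi$. Since $G(z,\theta_j)\to G(z,\theta)$, we conclude that $r_{\e_j}(z)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
\noindent{\it Step 1: Proof of (i).} Define
\[
w_\e(x):=\e^{1-n}\int_\Gamma\phi\left(\frac{x-z}\e\right)g\left(z,\frac x\e\right)d\sigma_z .
\]
Then $|w_\e|+\e|\nabla w_\e|\le C$, and $w_\e=0$ on $\spt F$ for small $\e$. For almost every $x\in\Gamma$, the rescalings of $\sigma$ at $x$ converge to the measure on the tangent plane, so $\e^{1-n}\int_\Gamma\phi((x-z)/\e)\,d\sigma_z\to1$.

It follows that $f_\e:=g(\cdot,\cdot/\e)-w_\e$ tends to zero in $L^2(\Gamma)$, while $\norm{f_\e}_{H^1(\Gamma)}\le C/\e$. By interpolation, $\e^{1/2}\norm{f_\e}_{H^{1/2}(\Gamma)}\to0$. By Lemma \ref{lemma:uniform}, we may replace the boundary data of $u_\e$ by $w_\e$ at the cost of an error $o(1)$ in $L^q(\Omega)$. Then \eqref{eq:dual}, Fubini's theorem and Lemma \ref{lemma:blowup} give
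\begin{equation}\label{eq:key}
\int_\Omega u_\e\cdot F=\int_\Gamma I_\e\,d\sigma+o(1)=\int_\Gamma\ov B(\nu)\,G\left(z,\frac z\e\right)\cdot\xi\,d\sigma+o(1).
\end{equation}

Apply \eqref{eq:key} with $A=\ov A$ and $g(z,y)=f(z)$. In that case $\Phi=(y\cdot\nu)_+\xi$ and $G=f$. We obtain
\begin{equation}\label{eq:green}
\int_\Omega\cP f\cdot F=\int_\Gamma\ov B(\nu)f\cdot\xi\,d\sigma
\end{equation}
for Lipschitz $f$, and by density for all $f\in L^2(\Gamma)$.

By \eqref{eq:key} and \eqref{eq:green}, $u_\e-\cP[G(\cdot,\cdot/\e)]\to0$ in the sense of distributions. Both families are bounded in $L^q(\Omega)$, where $q>2$, and by Caccioppoli's inequality also in $H^1_{loc}(\Omega)$. They are therefore precompact in $L^2(\Omega)$, and (i) follows.

\noindent{\it Step 2: Sufficiency in (ii) and (iii).} Apply Theorem \ref{theorem:osc} to $\ov B(\nu)G\cdot\xi\in L^1(\Gamma;C(\T^n))$. Then use \eqref{eq:key}, \eqref{eq:green} and precompactness.

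For the converse we shall use the following consequence of (i). The functions $G(\cdot,\cdot/\e)$ are bounded and $\cP$ is injective. Hence, if $u_\e$ converges, then $G(\cdot,\cdot/\e)$ converges weakly in $L^2(\Gamma)$ to some $f$, and $\lim u_\e=\cP f$.

\noindent{\it Step 3: Constant data.} Let $\nu=\pm k/|k|$, and regard $\zeta\in\R^m$ as a constant function on $\T^n$. We claim that
\begin{equation}\label{eq:const}
\Pi_kK_\nu\zeta\equiv\zeta .
\end{equation}
Take an auxiliary smooth bounded domain whose boundary has a flat piece $\Gamma'\subset\{z\cdot\nu=1\}$ with inward normal $\nu$. For $g\equiv\zeta$ we have $u_\e\equiv\zeta$. So Step 2, applied in this domain, gives $\fint_{\Gamma'}K_\nu\zeta(z/\e)\,d\sigma\to\zeta$. The function $\Pi_kK_\nu\zeta$ is invariant under translations in $\nu^\perp$. By \eqref{eq:Pi}, we deduce that $\Pi_kK_\nu\zeta(t\nu)\to\zeta$ as $t\to\infty$. This function of $t$ is periodic, which proves \eqref{eq:const}.

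\noindent{\it Step 4: Necessity in (ii) and (iii).} Take $g=e_k(y)\zeta$ with $\zeta\ne0$. If $z\in\Gamma_k$, then $e_k(\theta+y)=e_k(\theta)$ for $y\in\nu(z)^\perp$. Hence $G(z,\theta)=e_k(\theta)K_{\nu(z)}\zeta(\theta)$. By \eqref{eq:const}, $\Pi_kG(z,\cdot)=e_k\zeta$, and in particular $\ov g=0$ on $\Gamma_k$. Applying \eqref{eq:Pi} to the two parts of $\Gamma_k$ where $\nu=\pm k/|k|$, we get
\[
\int_{\Gamma_k}G\left(z,\frac z\e\right)d\sigma=\widehat\mu_k(1/\e)\,\zeta+o(1).
\]
If $u_\e$ converges, then so does the left side, by Step 2. If the limit of $u_\e$ is $\cP\ov g$, then the left side tends to $\int_{\Gamma_k}\ov g\,d\sigma=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:data}]
In each case we find a norm $\norm\cdot_*$ in which $g$ is a limit of Lipschitz functions, and for which
\[
\norm{u_\e}_{L^2(\Omega)}+\norm{\ov g}_{L^2(\Gamma)}\le C\norm g_* .
\]
The convergence then follows from Theorem \ref{theorem:main}, with $M_\nu$ extended by continuity.

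In case (a) take the $C^{\alpha'}$-norm with $\frac12<\alpha'<\alpha$, and use Lemma \ref{lemma:uniform} and \eqref{eq:Kbound}.

In cases (b) and (c) take the norm of the stated space. In (b), $u_\e$ is the solution continuous up to $\Gamma$, and it is bounded by the maximum principle. In (c), $u_\e$ is the Poisson integral of its data, and the kernel is bounded by $Cd(x)|x-z|^{-n}$ uniformly in $\e$ \cite[Theorem 3]{AL}. This gives uniform bounds $L^2(\Gamma)\to L^2(\Omega)$ and $L^\infty(\Gamma)\to L^\infty(\Omega)$.

It remains to bound $M_\nu$ in these two cases. Apply Theorem \ref{theorem:main} in a ball, with Lipschitz $g=h(y)$. The uniform $L^\infty$-bound passes to $\ov u$ and to its nontangential limit. Thus $|M_\nu h|\le C\norm h_{L^\infty}$ for almost every $\nu$, and by continuity for every $\nu$.

Local uniform convergence follows from the uniform interior H\"older estimates of De Giorgi--Nash in (b) and of \cite{AL} in (c).
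\end{proof}

\section{Sharpness and Counterexamples}\label{section:counter}

\subsection{IDDC Is Not Necessary}

\begin{example}\label{example:smooth}
We construct a bounded $C^\infty$-domain in $\R^2$ which satisfies RDC but not IDDC.

Let $\mathcal C\subset[0,1]$ be the Cantor set obtained by removing, at step $j\geq1$, a central interval of length $4^{-j}$ from each remaining interval. It has measure $\frac12$. The $2^j$ intervals $I$ of generation $j$ are $4^{-j}$-separated. Choose smooth functions $\phi_I$, equal to $1$ near $I$, with disjoint supports within each generation, and with $|\phi_I^{(l)}|\le C_l4^{jl}$. Let $U_I$ be independent and uniformly distributed on $[0,1]$, and put
\[
\psi=\sum_{j\ge1}2^{-j^2}\sum_{I\text{ of generation }j}U_I\phi_I,\qquad J(t)=\int_{\mathcal C}e^{2\pi it\psi(x)}dx .
\]
Then $\psi\in C^\infty$ and $\psi'=0$ on $\mathcal C$.

Let $2^{(j+1)^2}\le t\le2^{(j+2)^2}$, and condition on all generations except the $j$-th. Then
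\[
J(t)=\sum_Ic_I\exp(2\pi it2^{-j^2}U_I),\qquad|c_I|\le2^{-j},
\]
and the conditional mean has modulus at most $4^{-j}$. By Hoeffding's inequality, $|J(t)|>2/j$ with probability at most $4\exp(-c2^j/j^2)$. The range of $t$ contains at most $j2^{(j+2)^2}$ multiples of $1/j$, and $J$ has a deterministic Lipschitz bound. By the Borel--Cantelli lemma, $J(t)\to0$ almost surely. Fix such a $\psi$.

Let $\omega(x)=(1-x^2/4)^{1/2}$, and let $\psi_1\in C^\infty(\R)$ equal $\psi+\omega$ near $[0,1]$. Let $\psi_2\in C^\infty(\R)$ satisfy $\psi_2=\psi_2'=0$ on $\mathcal C$, and $\psi_2'\neq0$ almost everywhere on $(-2,2)\setminus\mathcal C$. Consider the smooth domain
\[
\Omega=\{|x_1|<2,\ |x_2-\psi_1(x_1)-s\psi_2(x_1)|<\omega(x_1)\}.
\]
By Fubini's theorem, for almost every $s$ both boundary graphs have irrational slope almost everywhere off $\mathcal C$. Over $\mathcal C$, the upper graph has slope $2\omega'$, which is irrational almost everywhere. The lower graph has height $\psi$ and slope $0$ there. So $\Gamma_k$ is null unless $k=(0,k_2)$. For such $k$, $\sigma(\Gamma_k)=\frac12$ and $\widehat\mu_k(t)=J(k_2t)\to0$.
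\end{example}

\subsection{A Nonsymmetric System in a Lipschitz Domain}

We now prove Theorem \ref{theorem:counter}. A small corrugation of the boundary will increase the solution by a fixed factor while the data remain bounded. We repeat this at finer and finer scales. The scheme is in the spirit of Wolff's snowflake construction \cite{W}, and the final category argument goes back to Cellina \cite{C}.

Given $\kappa\ge1000$, define $\tau\in(0,10^{-3})$ by $\kappa=\tau^{-1}-\tau$. Put
\[
\tau_1=i\tau,\qquad\tau_2=-i/\tau,\qquad D_j=\p_2-\tau_j\p_1 .
\]
Then $D_1D_2=\Delta+i\kappa\p_1\p_2$. With the mixed derivative split symmetrically, this is a real $2\times2$ system with $A\Xi\cdot\Xi=|\Xi|^2$. To treat all dimensions at once, we work in the plane with
\begin{equation}\label{eq:planar}
-D_1D_2u+\lambda_0u=0,\qquad\lambda_0=(n-2)\pi^2 .
\end{equation}
The bilinear form $\mathfrak a(w,v)=\int(D_1w\,D_2v+\lambda_0wv)$ is symmetric on $H^1(\R^2;\C)$, and $\Re\mathfrak a(v,\ov v)\ge\norm{\nabla v}_{L^2}^2$.

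Let $\cX$ be the set of $\sqrt2$-Lipschitz functions $\psi:[-1,1]\to\R$ with $\psi(\pm1)=0$. It is a complete metric space for the uniform distance. The domains
\[
\Omega_\psi=\{|x_1|<1,\ \psi(x_1)<x_2<\pi(1-|x_1|)\}
\]
are Lipschitz. All of them contain the disc $B=B_{1/4}((0,2))$, at a distance from the boundary that is bounded below.

Let $v_\psi\in H^1_0(\Omega_\psi)$ satisfy $\mathfrak a(w,v_\psi)=\int_Bw$ for all $w\in H_0^1(\Omega_\psi)$. If $u$ solves \eqref{eq:planar} in $\Omega_\psi$ with the boundary values of a Lipschitz function $w$, then
\begin{equation}\label{eq:Lambda}
\Lambda_\psi(w):=\int_Bu=\int_Bw-\mathfrak a(w,v_\psi).
\end{equation}
The functions $v_\psi$ are bounded in $H^1(\R^2)$. If $\psi_j\to\psi$, then any weak limit of $v_{\psi_j}$ vanishes outside $\Omega_\psi$ and solves the same equation inside, so it equals $v_\psi$. Hence \emph{$\Lambda_\psi(w)$ is continuous in $\psi$ for fixed $w$.}

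For a slope $p\in\R$, let
\[
a_j(p)=\frac{\tau_j}{1+\tau_jp},\qquad\varrho(p)=\sqrt{(p^2+\tau^2)(p^2+\tau^{-2})},\qquad s(p)=\kappa\int_0^p\frac{dr}{\varrho(r)} .
\]
Since $a_1=(p-i/\tau)^{-1}$ and $a_2=(p+i\tau)^{-1}$, we have
\begin{equation}\label{eq:a}
\Im a_1>0>\Im a_2,\qquad\Re(a_1+a_2)=\frac{\varrho'}\varrho,\qquad|a_1-\ov{a_2}|=\frac\kappa\varrho .
\end{equation}
Also,
\[
s(1)\ge\frac{1-\tau^2}{\sqrt{1+\tau^2}}\log\left(1+\frac1\tau\right)>2\pi .
\]
So there is $p_*\in(0,1)$ with $s(p_*)=2\pi$. This is the only place where the size of $\kappa$ is used. Put
\[
I_*=(-p_*,p_*),\qquad V=\cos(s/4),\qquad U=V^2=\tfrac12(1+\cos(s/2)).
\]
Then $0<U\le1$ on $I_*$, $U(0)=1$, $V(\pm p_*)=0$, and
\begin{equation}\label{eq:U}
U''+\frac{\varrho'}\varrho U'+\frac{\kappa^2}{4\varrho^2}U=\frac{\kappa^2}{\varrho^2}\left(\frac{d^2U}{ds^2}+\frac U4\right)=\frac{\kappa^2}{8\varrho^2}.
\end{equation}

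\begin{lemma}\label{lemma:cell}
There are $c>0$ and smooth functions $b:I_*\to(0,\infty)$ and $\alpha_1,\alpha_2,\alpha_3:I_*\to\C$ such that $p\pm b(p)\in I_*$ and
\[
W(p,x,t):=1+\alpha_1e^{i(x+a_1t)}+\alpha_2e^{-i(x+a_2t)}+\alpha_3e^{2i(x+a_1t)}
\]
satisfies
\[
(1+2c)\,U(p)\,|W(p,x,b\sin x)|\le U(p+b\cos x)\qquad(p\in I_*,\ x\in\R).
\]
\end{lemma}

\begin{proof}
Let $\omega=(\ov{a_1}-a_2)/4$, $\beta_1=V'+V\omega$ and $\beta_2=V'-V\ov\omega$. We take
\[
b=\eta V,\qquad\alpha_1=\eta\beta_1,\qquad\alpha_2=\eta\beta_2,\qquad\alpha_3=\eta^2\beta_3,
\]
where the function $\beta_3$ and the small constant $\eta>0$ are to be chosen. Since $V(\pm p_*)=0$, we have $p\pm b\in I_*$ for small $\eta$.

The quotient
\[
\frac{V(p+b\cos x)}{V(p)}=1+\eta\cos x\int_0^1V'(p+r\eta V\cos x)\,dr
\]
is smooth up to $p=\pm p_*$. Therefore, uniformly in $p\in I_*$ and $x$,
\[
\log\frac{U(p+b\cos x)}{U(p)}=2\eta V'\cos x+\eta^2(VV''-V'^2)\cos^2x+O(\eta^3).
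\]
Because $\beta_1+\ov{\beta_2}=2V'$, we also have
\[
\log|W(p,x,b\sin x)|=2\eta V'\cos x+\eta^2\Re\left(\mathcal Q+\beta_3e^{2ix}\right)+O(\eta^3),
\]
where
\[
\mathcal Q=iV\sin x\,(a_1\beta_1e^{ix}-a_2\beta_2e^{-ix})-\tfrac12(\beta_1e^{ix}+\beta_2e^{-ix})^2 .
\]
The terms of order $\eta^2$ contain only the frequencies $0$ and $\pm2$. We choose $\beta_3$, smooth on $\ov{I_*}$, so that the frequencies $\pm2$ cancel in the difference of the two expansions.

By \eqref{eq:a},
\[
\Re(a_1\beta_1+a_2\beta_2)=V'\frac{\varrho'}\varrho+4V|\omega|^2,\qquad\Re(\beta_1\beta_2)=V'^2-V^2|\omega|^2,\qquad|\omega|=\frac\kappa{4\varrho}.
\]
Hence the mean of $\Re\mathcal Q$ in $x$ is
\[
-\tfrac12V\Re(a_1\beta_1+a_2\beta_2)-\Re(\beta_1\beta_2)=-\frac{\varrho'}{2\varrho}VV'-V'^2-\frac{\kappa^2}{16\varrho^2}V^2 .
\]
Subtracting the two expansions and using \eqref{eq:U}, we find
\begin{align*}
\log\frac{U(p+b\cos x)}{U(p)}-\log|W|
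&=\frac{\eta^2}4\left(U''+\frac{\varrho'}\varrho U'+\frac{\kappa^2}{4\varrho^2}U\right)+O(\eta^3)\\
&=\frac{\eta^2\kappa^2}{32\varrho^2}+O(\eta^3).
\end{align*}
For small $\eta$ this has a positive lower bound.
\end{proof}

Let $J$ be an open interval with $\ov J\subset(-1,1)$. Fix $\zeta\in C_c^\infty(\R^2)$ which equals $1$ near $\{x_1\in\ov J,\ |x_2|\le\sqrt2(1-|x_1|)\}$, and which vanishes on $B$ and on the two upper sides of $\Omega_\psi$. For $f\in C_c^\infty(J)$, write $\Lambda_\psi[f]=\Lambda_\psi(f(x_1)\zeta)$. The corresponding boundary data are $f(x_1)$ on the graph of $\psi$ and zero elsewhere.

Call $(\psi,f)$ a \emph{good pair} if $\psi\in\cX$ is smooth on $J$, $\psi'(J)\subset I_*$, $f\in C_c^\infty(J)$, and $|f|\le U(\psi')$ on $J$.

\begin{lemma}\label{lemma:step}
Let $(\psi,f)$ be a good pair. For all large $N$ there are good pairs $(\psi_N,f_N)$, with $\psi_N=\psi$ outside $J$, such that $\psi_N\to\psi$ uniformly and
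\[
\Lambda_{\psi_N}[f_N]\to(1+c)\Lambda_\psi[f].
\]
\end{lemma}

\begin{proof}
Take $\beta\in C_c^\infty(J)$ with $0\le\beta\le1$ and $\beta=1$ near $\spt f$. With $p=\psi'(x_1)$, set
\[
\psi_N=\psi+N^{-1}\beta\,b(p)\sin Nx_1,\qquad f_N=(1+c)\,f\,W\big(p,Nx_1,b(p)\sin Nx_1\big).
\]
We have $\psi_N'=p+\beta b(p)\cos Nx_1+O(1/N)$. On $\spt\beta$ these values stay in a compact subset of $I_*$, where $U$ is bounded below. By Lemma \ref{lemma:cell}, for large $N$,
\[
|f_N|\le\frac{1+c}{1+2c}\,U(p+b(p)\cos Nx_1)\le U(\psi_N')\quad\text{on }\spt f .
\]
So the pair is good. By continuity, $\Lambda_{\psi_N}[f]\to\Lambda_\psi[f]$.

Put $t=x_2-\psi(x_1)$. The data $f_N-(1+c)f$ are the boundary values on $\p\Omega_{\psi_N}$ of a sum of three functions
\[
w=\vp(x_1)\,\zeta(x)\exp\big(ilN(x_1+a_j(p)t)\big),\qquad(l,j)\in\{(1,1),(-1,2),(2,1)\},
\]
with $\vp\in C_c^\infty(J)$ independent of $N$. By the definition of $a_j$,
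\[
D_j\big(x_1+a_j(p)t\big)=-\tau_j\,t\,\frac d{dx_1}a_j(\psi'(x_1)).
\]
In $\Omega_{\psi_N}$ we have $t\ge-C/N$, and $l\Im a_j\geq c_1>0$ on $\spt\vp$ by \eqref{eq:a}. Therefore
\[
|w|+|D_jw|\le C(1+N|t|)e^{-c_1Nt}\quad\text{in }\Omega_{\psi_N},
\]
and so $w$ and $D_jw$ are $O(N^{-1/2})$ in $L^2(\Omega_{\psi_N})$. Since $\mathfrak a$ is symmetric, $\mathfrak a(w,v_{\psi_N})$ can be written using only the derivative $D_jw$ of $w$. Thus \eqref{eq:Lambda} gives $\Lambda_{\psi_N}(w)=O(N^{-1/2})$.
\end{proof}

The data produced by Lemma \ref{lemma:step} oscillate on many scales. To pass to one fixed periodic function, we use polygons.

\begin{lemma}\label{lemma:polygon}
There are $C$ and $\gamma>0$ such that, for every piecewise linear $\psi\in\cX$ and every Lipschitz $w$,
\[
\Lambda_\psi(w)=\int_{\p\Omega_\psi}w\,P_\psi\,d\sigma,\qquad|P_\psi(z)|\le Cr(z)^{\gamma-1},
\]
where $r(z)$ is the distance from $z$ to the nearest vertex. In particular, $\int_\Sigma|P_\psi|\,d\sigma\le C\sigma(\Sigma)^\gamma$ for each side $\Sigma$.
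\end{lemma}

\begin{proof}
Write $v=v_\psi$. The domains satisfy a uniform exterior cone condition. So for $z\in\p\Omega_\psi$ and $r\le r_0$, the inequalities of Caccioppoli and Poincar\'e give
\[
\int_{B_r(z)}|\nabla v|^2\le C\int_{B_{2r}(z)\setminus B_r(z)}|\nabla v|^2 .
\]
By hole filling, $\norm{\nabla v}_{L^2(B_r(z))}\le Cr^\gamma$, with $C$ and $\gamma\in(0,1)$ independent of $\psi$.

For an absolute constant $c_0>0$, the set $\Omega_\psi\cap B_{c_0r(z)}(z)$ is a half-disc disjoint from $B$. Regularity at a flat boundary gives $|\nabla v(z)|\le Cr(z)^{\gamma-1}$. If $w$ vanishes near the vertices, integration by parts in \eqref{eq:Lambda} yields the formula, with $P_\psi$ the inward conormal derivative of $v$. For general $w$, cut off at distance $r$ from the vertices. The error is $O(r^\gamma)$, and we let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:counter}]
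Let $g(y)=e^{2\pi i(y_2-y_1)}+e^{2\pi i(y_2+y_1)}$. For $R=1,2,\dots$, consider
\[
\mathcal O_R=\{\psi\in\cX:|\Lambda_\psi(g(\cdot/\e))|>R\text{ for some }\e<1/R\}.
\]
These sets are open. We show in Steps 1--3 that they are dense.

\noindent{\it Step 1: The initial pair.} Consider the piecewise linear $\psi_0\in\cX$ that have no slope equal to $\pm1$ and are constant on some interval $J$ with $\ov J\subset(-1,1)$. They are dense in $\cX$. Fix one of them.

We claim that $\Lambda_{\psi_0}[f_0]\ne0$ for some $f_0\in C_c^\infty(J)$. Otherwise, the zero extension of $v_{\psi_0}$ solves \eqref{eq:planar} across the horizontal segment over $J$. By analyticity it then vanishes in the connected set $\Omega_{\psi_0}\setminus\ov B$. Testing its equation with a cut-off of the solution $e^{\sqrt{\lambda_0}x_1}$ gives $\int_Be^{\sqrt{\lambda_0}x_1}dx=0$, which is absurd. After normalizing $|f_0|\le1=U(0)$, the pair $(\psi_0,f_0)$ is good.

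\noindent{\it Step 2: Amplification.} Apply Lemma \ref{lemma:step} finitely many times. We obtain a good pair $(\psi_1,f)$, with $\psi_1$ as close to $\psi_0$ as we wish and equal to it outside $J$, such that
\[
|\Lambda_{\psi_1}[f]|>R+2,\qquad|f|\le1,\qquad|\psi_1'|<1\text{ on }J .
\]

\noindent{\it Step 3: Alignment of phases.} On $J$, replace $\psi_1$ by a fine zigzag interpolant with slopes alternately $1$ and $-1$. Its sides $\Sigma_j$ lie on lines $x_2\pm x_1=c_j$. Move them slightly, parallel to themselves, so that the $c_j$ are linearly independent over $\mathbb Q$. Call the resulting function $\psi\in\cX$, and let $\ell$ be the greatest length of the $\Sigma_j$. As $\ell\to0$, we have $\psi\to\psi_1$, and so $\Lambda_\psi[f]\to\Lambda_{\psi_1}[f]$.

Replace $f$ on each $\Sigma_j$ by one of its values there. Lemma \ref{lemma:polygon} gives
\[
|\Lambda_\psi[f]|\le\sum_j\left|\int_{\Sigma_j}P_\psi\,d\sigma\right|+C\ell^\gamma\norm{f'}_{L^1}.
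\]
So the sum on the right exceeds $R+1$ when $\ell$ is small. Fix such a $\psi$.

On $\Sigma_j$, one of the two exponentials in $g(x/\e)$ is the constant $e^{2\pi ic_j/\e}$. All other combinations of a side of $\Omega_\psi$ and an exponential have a nonconstant linear phase. Since $P_\psi\in L^1$, the Riemann--Lebesgue lemma gives
\[
\Lambda_\psi(g(\cdot/\e))=\sum_je^{2\pi ic_j/\e}\int_{\Sigma_j}P_\psi\,d\sigma+o(1).
\]
By Kronecker's theorem, the upper limit of the modulus as $\e\to0$ is $\sum_j|\int_{\Sigma_j}P_\psi\,d\sigma|>R+1$. Hence $\psi\in\mathcal O_R$, and $\mathcal O_R$ is dense.

\noindent{\it Step 4: The domain.} The sets
\[
\mathcal O_R'=\left\{\psi\in\cX:\int_{-1}^1|\psi'|>2\sqrt2-\frac1R\right\}
\]
are open, by lower semicontinuity of the total variation. They are dense, because they contain the zigzags with slopes $\pm\sqrt2$. By Baire's theorem there is $\psi\in\bigcap_R(\mathcal O_R\cap\mathcal O'_R)$.

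The slope of $\p\Omega_\psi$ is $\pm\sqrt2$ or $\pm\pi$ almost everywhere, so IDDC holds. The solutions $u_\e$ of \eqref{eq:planar} with data $g(x/\e)$ satisfy $\limsup_{\e\to0}|\int_Bu_\e|=\infty$. This proves the theorem for $n=2$.

\noindent{\it Step 5: Higher dimensions.} For $n\ge3$, the function $u_\e(x_1,x_2)\prod_{j\ge3}\sin\pi x_j$ solves $\Delta u+i\kappa\p_1\p_2u=0$ in $\Omega_\psi\times(0,1)^{n-2}$. Its boundary data are $g(x_1/\e,x_2/\e)\prod_{j\geq3}\sin\pi x_j$. Apply the shear $x_j\mapsto x_j+\sqrt2x_1$ for $j\ge3$. It preserves \eqref{eq:ellip} with a new $\lambda$, the form of the data, and the normals of the lateral boundary. It makes the normals of the remaining faces irrational. The image domain therefore has all the required properties.
\end{proof}

\begin{thebibliography}{AKMP}
\bibitem[AKMP]{AKMP} S. Armstrong, T. Kuusi, J.-C. Mourrat and C. Prange, \emph{Quantitative analysis of boundary layers in periodic homogenization}, Arch. Ration. Mech. Anal. 226 (2017).
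\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).
\bibitem[C]{C} A. Cellina, \emph{On the differential inclusion $x'\in[-1,1]$}, Atti Accad. Naz. Lincei Rend. 69 (1980).
\bibitem[DKV]{DKV} B. Dahlberg, C. Kenig and G. Verchota, \emph{Boundary value problems for the systems of elastostatics in Lipschitz domains}, Duke Math. J. 57 (1988).
\bibitem[Fa]{Fa} E. Fabes, \emph{Layer potential methods for boundary value problems on Lipschitz domains}, Lecture Notes in Math. 1344, Springer, 1988.
\bibitem[FZ]{FZ} W. M. Feldman and Y. P. Zhang, \emph{Continuity properties for divergence form boundary data homogenization problems}, Anal. PDE 12 (2019).
\bibitem[FR]{FR} J. Fischer and C. Raithel, \emph{Liouville principles and a large-scale regularity theory for random elliptic operators on the half-space}, SIAM J. Math. Anal. 49 (2017).
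\bibitem[Ga]{Ga} W. Gao, \emph{Layer potentials and boundary value problems for elliptic systems in Lipschitz domains}, J. Funct. Anal. 95 (1991).
\bibitem[GZ]{GZ} J. Geng and J. Zhuge, \emph{Oscillatory integrals and periodic homogenization of Robin boundary value problems}, arXiv:1902.10332.
\bibitem[GM1]{GM1} D. G\'erard-Varet and N. Masmoudi, \emph{Homogenization in polygonal domains}, J. Eur. Math. Soc. 13 (2011).
\bibitem[GM2]{GM2} D. G\'erard-Varet and N. Masmoudi, \emph{Homogenization and boundary layers}, Acta Math. 209 (2012).
\bibitem[HMT]{HMT} S. Hofmann, M. Mitrea and M. Taylor, \emph{Symbol calculus for operators of layer potential type on Lipschitz surfaces with VMO normals, and related pseudodifferential operator calculus}, Anal. PDE 8 (2015).
\bibitem[KLS]{KLS} S. Kim, K.-A. Lee and H. Shahgholian, \emph{Homogenization of the boundary value for the Dirichlet problem}, arXiv:1201.6683.
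\bibitem[L]{L} R. Lyons, \emph{Seventy years of Rajchman measures}, J. Fourier Anal. Appl., Kahane special issue (1995).
\bibitem[Mo]{Mo} S. Moskow, \emph{A cell problem for the boundary density and approximation of boundary correctors in homogenization theory}, arXiv:2610.17026.
\bibitem[P]{P} C. Prange, \emph{Asymptotic analysis of boundary layer correctors in periodic homogenization}, SIAM J. Math. Anal. 45 (2013).
\bibitem[Sh1]{Sh1} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE 10 (2017).
\bibitem[Sh2]{Sh2} Z. Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.
\bibitem[SZ1]{SZ1} Z. Shen and J. Zhuge, \emph{Boundary layers in periodic homogenization of Neumann problems}, Comm. Pure Appl. Math. 71 (2018).
\bibitem[SZ2]{SZ2} Z. Shen and J. Zhuge, \emph{Regularity of homogenized boundary data in periodic homogenization of elliptic systems}, J. Eur. Math. Soc. 22 (2020).
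\bibitem[SZ3]{SZ3} Z. Shen and J. Zhuge, \emph{Large-scale harmonic measures and nontangential maximal functions in periodic homogenization}, arXiv:2603.21902.
\bibitem[V]{V} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984).
\bibitem[VV]{VV} G. Verchota and A. Vogel, \emph{Nonsymmetric systems on nonsmooth planar domains}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem[W]{W} T. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$}, in Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995.
\bibitem[Z]{Z} J. Zhuge, \emph{Homogenization and boundary layers in domains of finite type}, Comm. Partial Differential Equations 43 (2018).
\end{thebibliography}

\end{document}
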